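\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\qstart}{q_{\mathrm{start}}}
\newcommand{\qfin}{q_{\mathrm{fin}}}
\newcommand{\qacc}{q_{\mathrm{acc}}}
\newcommand{\qrej}{q_{\mathrm{rej}}}

\SetAlgorithmName{Procedure}{Procedure}{List of procedures}
\SetKwFor{RepTimes}{repeat}{times}{end}
\SetKw{Abort}{abort}
\DontPrintSemicolon

\title{A Short Proof of the Polynomial Complementation of\\
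2-Way Finite Automata by 1-Limited Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillon, Prigioniero, and Taheri showed that each $n$-state two-way
nondeterministic finite automaton (2NFA) can be turned into a self-verifying
2NFA with common guess, and hence into a self-verifying 1-limited automaton,
using polynomially many states and two annotation symbols. We give a short
proof of their theorem from first principles. In place of Shepherdson's
tables, our annotation lists the states reachable at every $n$-th cell. The
lists need only be tested for closure, not for exactness, and one counting
loop does this for each block of the tape separately. The machine has
$O(n^{15})$ states, whatever the input alphabet.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Descriptional complexity asks how much a machine has to grow when an operation
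is applied to its language. For complementation, the answer depends heavily on
whether the machine is deterministic, since a nondeterministic machine refuses
a word only when all of its computations fail. Two-way deterministic automata
can be complemented with linearly many states~\cite{GMP07}, while one-way
nondeterministic automata (1NFAs) may need exponentially many~\cite{SS78}. For
two-way nondeterministic automata (2NFAs), the question is tied to the
determinization problem of Sakoda and Sipser~\cite{SS78}. Polynomial bounds
hold for unary 2NFAs~\cite{GMP07} and for those that make choices only at the
endmarkers~\cite{GGP14}. In general, according to a recent
preprint~\cite{OAI26}, no polynomial bound independent of the alphabet exists.

Guillon, Prigioniero, and Taheri~\cite{GPT26} obtained a polynomial bound by
allowing a stronger target device: a 2NFA \emph{with common guess} (2NFA+cg),
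which here may write one guessed bit on each cell before it starts. This is a
special kind of \emph{1-limited automaton} (1-LA). Their machine is moreover
\emph{self-verifying}, that is, it certifies both membership and
non-membership.

Their proof, the only one we know of, follows Shepherdson's
simulation~\cite{She59}. Every block of $n^2$ cells stores a table describing
the behavior of the source automaton on the prefix that ends with this block.
The machine certifies that each table is exactly right, relying on the
previous one. To do so, it carries the cardinality of the current table along
the input, and updates it at each letter through three counting stages on
auxiliary relations, one of which has an inner induction of its own.

\paragraph{Our results.}
We prove the same theorem (Theorem~\ref{thm:main}) without tables. Our
starting point is an observation of Vardi~\cite{Var89}: a 2NFA refuses a word
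exactly when some set of configurations contains the initial one, omits the
accepting one, and is closed under transitions. Any such set will do, so
there is no need to certify that a particular one was guessed. The whole set
would take $n$ bits per cell. We write it down at every $n$-th cell only, which
takes one bit per cell. Closure then becomes a non-reachability condition
between each two consecutive recorded cells, in a graph with $n(n+1)$
vertices. These conditions are tested independently of each other by one short
procedure.

The proof thus needs no normal form, no auxiliary relations, and no invariant
carried along the tape. It gives $O(n^{15})$ states, where the arXiv version
of~\cite{GPT26} gives a rough estimate of $O(n^{17}\log n)$.

The ingredients are known, and our contribution is their combination. Besides
Vardi's certificate, we use the \emph{inductive counting} of
Immerman~\cite{Imm88} and Szelepcs\'enyi~\cite{Sze88}, which was applied to
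two-way automata in~\cite{GMP07,GGP14,GPT26}. We prove in full the version we
need, in which vertices are examined cyclically, as in the Bellman--Ford
algorithm. Spreading the information about one cell over a block of bits, and
reading it inside a bounded window, is an idea from~\cite{GP19,GPT26}. In
particular, sets of reachable states are stored in this way in the separate
construction for 1NFAs in~\cite{GPT26}, where they are checked for exactness.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:main} contains the
whole proof, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}
\label{sec:prelim}

We use the models of~\cite{GPT26}. We write $[n]$ for $\{0,\dots,n-1\}$, $|S|$
for the cardinality of a set~$S$, and $|w|$ for the length of a word~$w$.

\begin{definition}
A \emph{2NFA} $\A=\langle Q,\Sigma,\delta,\qstart,\qfin\rangle$ consists of a
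finite state set~$Q$, an input alphabet~$\Sigma$, two states
$\qstart,\qfin\in Q$, and a transition function
$\delta\colon Q\times(\Sigma\cup\{\lend,\rend\})\to 2^{Q\times\{-1,+1\}}$.
On input~$w$, cells $0,\dots,|w|+1$ of its tape hold $\lend w\rend$. No
transition moves the head beyond the \emph{endmarkers} $\lend$ and~$\rend$.
\end{definition}

When building a 2NFA, we also allow steps that leave the head in place.
Replacing each of them by a move to a neighboring cell and back at most
triples the number of states.

\paragraph{Configurations and paths.}
Fix an input~$w$. A \emph{configuration} is a pair $(q,i)$ of a state and a
cell number. We write $(q,i)\vdash(p,i+d)$ if $(p,d)\in\delta(q,\sigma)$,
where $\sigma$ is the symbol in cell~$i$. For uniformity, pairs with $i>|w|+1$
are admitted as \emph{dummy} configurations, which take part in no step.
A \emph{path} is a sequence $c_0\vdash\dots\vdash c_r$ with $r\ge0$.
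A configuration is \emph{reachable} if some path leads to it from the
\emph{initial} configuration $(\qstart,1)$. The word~$w$ belongs to $L(\A)$ if
the \emph{accepting} configuration $(\qfin,|w|+1)$ is reachable.

\paragraph{Common guess and self-verification.}
A \emph{2NFA+cg} with annotation alphabet~$\Gamma$ is given by a 2NFA~$\B$
over $\Sigma\times\Gamma$. An \emph{annotation} of $w\in\Sigma^*$ attaches a
symbol of~$\Gamma$ to each of the cells $1,\dots,|w|$, and so produces an
input for~$\B$. We equip $\B$ with two final states, $\qacc$ and $\qrej$. The
2NFA+cg \emph{accepts} (resp.\ \emph{rejects})~$w$ if, for some annotation
of~$w$, the automaton $\B$ can reach the right endmarker in state $\qacc$
(resp.\ $\qrej$). It is \emph{self-verifying} and \emph{equivalent to}~$\A$ if
it accepts exactly the words in $L(\A)$ and rejects exactly the others.

\paragraph{Limited automata.}
A \emph{1-LA} is a 2NFA that overwrites each input letter, on its first visit
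to the cell, with a work symbol that cannot be changed afterwards. A 2NFA+cg
becomes a 1-LA, with the same accepted and rejected words, by adding a new
initial state~\cite{GPT25}. On a letter $\sigma\in\Sigma$, this state writes
some $(\sigma,\gamma)\in\Sigma\times\Gamma$ and moves right. On $\rend$ and on
annotated letters it moves left, and on~$\lend$ it moves right and
starts~$\B$.

\section{Complementing 2NFAs with common guess}
\label{sec:main}

Throughout this section, $\A$ is a 2NFA with state set $Q=[n]$, $w$ is an
input, and $\Gamma=\{0,1\}$. In Section~\ref{sec:windows} we express
$w\notin L(\A)$ by local conditions on an annotation. In Section~\ref{sec:B}
we build an automaton~$\B$ that tests them.

\subsection{Checkpoints and windows}
\label{sec:windows}

A \emph{checkpoint} is a cell~$i$ such that $1\le i\le|w|$ and $n$
divides~$i$. For a configuration $(q,i)$ on a checkpoint, \emph{its bit} is
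the annotation of cell $i-q$. Since $0\le q<n$, this cell holds an input
letter, and different configurations have their bits in different cells.

\begin{definition}
\label{def:colors}
Fix an annotation of~$w$.
\begin{itemize}
\item A configuration is \emph{green} if it is initial, or if it lies on a
checkpoint and its bit is~$1$.
\item A configuration is \emph{red} if it is accepting, or if it lies on a
checkpoint and its bit is~$0$.
\end{itemize}
For $0\le k\le\lfloor|w|/n\rfloor$, the \emph{window} $W_k$ is the set of
configurations $Q\times\{kn,\dots,(k+1)n\}$. It is \emph{safe} if no path
inside $W_k$ leads from a green configuration to a red one.%
\footnote{A configuration may receive both colors. It is then such a path by
itself.}
\end{definition}

Green stands for ``claimed reachable'' and red for ``claimed unreachable''.
The windows cover the tape, and consecutive windows overlap in one cell, which
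is a checkpoint.

\begin{lemma}
\label{lem:local}
We have $w\notin L(\A)$ if and only if some annotation of~$w$ makes all
windows safe.
\end{lemma}

\begin{proof}
Let $w\notin L(\A)$. Give bit~$1$ to the reachable configurations on
checkpoints, and annotate all remaining cells with~$0$. Then every green
configuration is reachable and no red one is. So no path leads from green to
red.

Now let $w\in L(\A)$, and take any annotation. An accepting computation is a
path from green to red. Consider a shortest path from green to red. None of
its inner configurations is colored, since otherwise a proper prefix or suffix
would also lead from green to red. So none of them lies on a checkpoint. As
the head moves by one cell at a time, the path cannot visit cells strictly on
both sides of a checkpoint. It therefore stays inside one window, and this
window is not safe.
\end{proof}

\subsection{The automaton \texorpdfstring{$\B$}{B}}
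\label{sec:B}

\paragraph{Testing one window.}
Fix an annotation and a window~$W_k$, and let $N=n(n+1)$. We identify $W_k$
with~$[N]$ by giving the number $jn+q$ to the configuration $(q,kn+j)$. Let
$v_t=t\bmod N$, so that $v_0,\dots,v_{N^2-1}$ runs $N$ times through the
window. For $0\le t\le N^2$, let $S_t$ be the set of last configurations of
the paths
\[
  v_{s_0}\vdash v_{s_1}\vdash\dots\vdash v_{s_r}
  \qquad\text{with $v_{s_0}$ green and } 0\le s_0<s_1<\dots<s_r<t.
\]
Then $S_0=\emptyset$. Singling out the paths with $s_r=t$, we get
\begin{equation}
\label{eq:step}
  S_{t+1}=
  \begin{cases}
    S_t\cup\{v_t\} & \text{if $v_t$ is green, or $u\vdash v_t$ for some
                     $u\in S_t$,}\\
    S_t            & \text{otherwise.}
  \end{cases}
\end{equation}
If a path inside $W_k$ joins two configurations, then so does one with at most
$N$ configurations. We can pick these from successive runs through the window,
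and so with increasing indices. Hence
\begin{equation}
\label{eq:safe}
  W_k\text{ is safe}\iff S_{N^2}\text{ contains no red configuration.}
\end{equation}
Procedure~\ref{proc:check} follows the sets~$S_t$ while remembering only their
cardinality. An execution \emph{succeeds} if it ends without aborting.

\begin{algorithm}[ht]
\caption{testing that the current window is safe}
\label{proc:check}
$m\gets0$\;
\For{$t\gets0$ \KwTo $N^2-1$}{
  $u\gets-1$;\quad $\mathit{old}\gets\text{false}$;\quad
  $\mathit{hit}\gets(v_t\text{ is green})$\;
  \RepTimes{$m$}{
    choose $s\in[t]$, and \Abort unless $v_s$ is green\label{l:start}\;
    zero or more times, replace $s$ by some $s'$ with $s<s'<t$ and
    $v_s\vdash v_{s'}$\label{l:walk}\;
    \leIf{$v_s\le u$}{\Abort}{$u\gets v_s$\label{l:order}}
    \lIf{$u=v_t$}{$\mathit{old}\gets\text{true}$}
    \lIf{$u\vdash v_t$}{$\mathit{hit}\gets\text{true}$}
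  }
  \If{$\mathit{hit}$ \textup{and not} $\mathit{old}$}{
    \leIf{$v_t$ \textup{is red}}{\Abort}{$m\gets m+1$}
  }
}
\end{algorithm}

\begin{lemma}
\label{lem:count}
Procedure~\ref{proc:check} has a successful execution if and only if $W_k$ is
safe. Moreover, $m\le N$ holds throughout every execution.
\end{lemma}

\begin{proof}
Suppose that iteration~$t$ begins with $m=|S_t|$, as it does for $t=0$. By the
definition of~$S_t$, the possible values of~$v_s$ after
Lines~\ref{l:start}--\ref{l:walk} are exactly the elements of~$S_t$.
Line~\ref{l:order} forces the $m$ values obtained to increase. So the inner
loop can be completed, and whenever it is, $u$ has run through all of~$S_t$.

At that point, $\mathit{old}$ tells whether $v_t\in S_t$, and $\mathit{hit}$
tells whether the first case of~\eqref{eq:step} applies. Thus
$S_{t+1}\setminus S_t$ is $\{v_t\}$ if ``$\mathit{hit}$ and not
$\mathit{old}$'' holds, and is empty otherwise. It follows that the iteration
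can be completed if and only if $S_{t+1}\setminus S_t$ has no red element, and
that every completion leaves $m=|S_{t+1}|\le N$.

By induction, all iterations can be completed if and only if $S_{N^2}$ has no
red element. We conclude by~\eqref{eq:safe}.
\end{proof}

\paragraph{Testing all windows.}
It remains to check that a small 2NFA can run the procedure on one window
after another.

\begin{lemma}
\label{lem:B}
There is a 2NFA~$\B$ over $\Sigma\times\{0,1\}$ with $O(n^{15})$ states which,
for every word~$w$ and every annotation of~$w$, can reach the right endmarker
\begin{itemize}
\item in state $\qacc$ if and only if $w\in L(\A)$;
\item in state $\qrej$ if and only if all windows are safe.
\end{itemize}
\end{lemma}

\begin{proof}
The automaton first chooses one of two branches. In the first, it
simulates~$\A$, ignoring the annotation, and may enter $\qacc$ from the
accepting configuration of~$\A$.

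In the second, it runs Procedure~\ref{proc:check} on $W_0,W_1,\dots$ in turn.
While working on~$W_k$, it does not know~$k$, but it stores the offset
$h\in\{-n,\dots,n\}$ of its head from cell~$kn$; initially $h=1$. So it can
walk to any cell with an offset in this range. The procedure consults the tape
in only two ways.
\begin{itemize}
\item \emph{Steps.} To execute a replacement on Line~\ref{l:walk}, $\B$ walks
to the cell of~$v_s$. The admissible values of~$s'$ depend only on $s$, $t$,
and the scanned symbol, so one nondeterministic transition overwrites~$s$.
Likewise, $u\vdash v_t$ is decided on the cell of~$u$.
\item \emph{Colors.} To find the colors of $(q,kn+j)$, $\B$ walks to
offset~$j$. If $\rend$ blocks the way, the configuration is a dummy and has no
color. Otherwise, it is initial if $q=\qstart$ and the cell to the left
holds~$\lend$, and it is accepting if $q=\qfin$ and the cell holds~$\rend$. It
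lies on a checkpoint if $j\in\{0,n\}$ and the cell holds no endmarker, and its
bit is then read at offset $j-q$.
\end{itemize}
After a successful execution, $\B$ walks towards offset~$n$. If it finds
$\rend$ there or earlier, the window was the last one, and $\B$
enters~$\qrej$. Otherwise it resets $h$ to~$0$ and starts on the next window.
By Lemma~\ref{lem:count}, $\qrej$ can be reached exactly when all windows are
safe.

The finite control of this branch holds $t$ and~$s$ ($N^2$ values each); $m$,
$u$, and the counter of the inner loop ($N+1$ values each); the offset~$h$
($2n+1$ values); and a constant amount of information for the flags and the
current instruction. This makes $O(N^7n)=O(n^{15})$ states.
\end{proof}

We can now derive the theorem of Guillon, Prigioniero, and Taheri.

\begin{theorem}
\label{thm:main}
For each 2NFA $\A$ with $n$ states, there is a self-verifying 2NFA+cg
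equivalent to~$\A$ that has $O(n^{15})$ states and two annotation symbols.
Hence there is also a self-verifying 1-LA equivalent to~$\A$ that has
$O(n^{15})$ states and work alphabet $\Sigma\cup(\Sigma\times\{0,1\})$. The
implied constants do not depend on~$\Sigma$.
\end{theorem}

\begin{proof}
Take the 2NFA+cg given by the automaton~$\B$ of Lemma~\ref{lem:B}. It accepts
exactly the words of $L(\A)$. It rejects~$w$ if and only if some annotation
makes all windows safe, which by Lemma~\ref{lem:local} means $w\notin L(\A)$.
One more state turns it into a 1-LA, as in Section~\ref{sec:prelim}.
\end{proof}

As noted in~\cite{GPT26}, a single exponential then suffices to complement a
1-LA.

\begin{corollary}
If an $n$-state 1-LA recognizes $L\subseteq\Sigma^*$, then
$\Sigma^*\setminus L$ is recognized by a 1-LA with $2^{O(n^2)}$ states and
$3|\Sigma|$ work symbols.
\end{corollary}

\begin{proof}
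Every $n$-state 1-LA is equivalent to a 1NFA with at most $n2^{n^2}$
states~\cite[Theorem~2]{PP14}. View this 1NFA as a 2NFA, adding one state to
make the final state unique. Apply Theorem~\ref{thm:main}, and take $\qrej$ as
the only final state.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have reduced the complementation of 2NFAs with common guess to two facts: a
shortest path from green to red crosses no checkpoint, and the absence of such
a path in a window can be certified by counting. With a single annotation
symbol, a 2NFA+cg is just a 2NFA. So, by the lower bound reported
in~\cite{OAI26}, two symbols are the fewest for which a polynomial bound
independent of the alphabet can hold.

The constructions of~\cite{GPT26} have two features beyond their main theorem
that we do not recover. They give $O(n^7)$ states when the source is one-way,
and they reach a verdict on only one annotation of each word. Giving up this
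uniqueness is what allows a test of closure to replace a test of exactness. We
have not tried to minimize the exponent~$15$, and we do not know the smallest
degree attainable with two annotation symbols.

\begin{thebibliography}{99}

\bibitem{GGP14}
V.~Geffert, B.~Guillon, and G.~Pighizzini.
Two-way automata making choices only at the endmarkers.
\emph{Information and Computation}, 239:71--86, 2014.

\bibitem{GMP07}
V.~Geffert, C.~Mereghetti, and G.~Pighizzini.
Complementing two-way finite automata.
\emph{Information and Computation}, 205(8):1173--1187, 2007.

\bibitem{GP19}
B.~Guillon and L.~Prigioniero.
Linear-time limited automata.
\emph{Theoretical Computer Science}, 798:95--108, 2019.

\bibitem{GPT25}
B.~Guillon, L.~Prigioniero, and J.~Taheri.
Nondeterminism makes unary 1-limited automata concise.
arXiv:2504.08464, 2025.

\bibitem{GPT26}
B.~Guillon, L.~Prigioniero, and J.~Taheri.
Polynomial complementation of nondeterministic two-way finite automata by
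1-limited automata.
In \emph{STACS 2026}, volume 364 of \emph{LIPIcs}, pages 48:1--48:18, 2026.
Preprint: arXiv:2507.11209, 2025.

\bibitem{Imm88}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM Journal on Computing}, 17(5):935--938, 1988.

\bibitem{OAI26}
OpenAI.
An exponential state lower bound for two-way nondeterministic complementation.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{PP14}
G.~Pighizzini and A.~Pisoni.
Limited automata and regular languages.
\emph{International Journal of Foundations of Computer Science},
25(7):897--916, 2014.

\bibitem{SS78}
W.~J. Sakoda and M.~Sipser.
Nondeterminism and the size of two way finite automata.
In \emph{STOC 1978}, pages 275--286, 1978.

\bibitem{She59}
J.~C. Shepherdson.
The reduction of two-way automata to one-way automata.
\emph{IBM Journal of Research and Development}, 3(2):198--200, 1959.

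\bibitem{Sze88}
R.~Szelepcs\'enyi.
The method of forced enumeration for nondeterministic automata.
\emph{Acta Informatica}, 26(3):279--284, 1988.

\bibitem{Var89}
M.~Y. Vardi.
A note on the reduction of two-way automata to one-way automata.
\emph{Information Processing Letters}, 30(5):261--264, 1989.

\end{thebibliography}
\end{document}
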